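# A dimension count for the matrix product ansatz of the open ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc and Świeca showed that the stationary distributions of the open asymmetric simple exclusion process are given by one or two linear functionals on a quadratic algebra, even in the singular case $\alpha\beta=q^N\gamma\delta$. They also showed that the first functional annihilates the Askey–Wilson polynomials. We give short, self-contained proofs of both theorems at full strength. The functionals exist by a dimension count, and their normalizing constants are nonzero because the Markov chain is irreducible. The Askey–Wilson theorem follows from one exchange relation and the $q$-Chu–Vandermonde sum, and it holds for the second functional as well.

## 1. Introduction

### 1.1 Setting

Fix $\alpha,\beta>0$, $\gamma,\delta\ge 0$ and $0\le q<1$, with the convention $0^0=1$. The open ASEP is the continuous-time Markov chain on $\{0,1\}^L$ with the following moves:

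- at site $1$, $0\to1$ at rate $\alpha$ and $1\to0$ at rate $\gamma$;
- at adjacent sites, $10\to01$ at rate $1$ and $01\to10$ at rate $q$;
- at site $L$, $1\to0$ at rate $\beta$ and $0\to1$ at rate $\delta$.

The moves of rates $\alpha,1,\beta$ lead from any configuration to the empty one, and from the empty one to any other. So the chain is irreducible. Its stationary distribution $\pi_L$ is therefore strictly positive, and every complex solution of the balance equations is a multiple of $\pi_L$.

Let $\mathcal M$ be the complex unital algebra with generators $D,E$ and relation
$$DE-qED=D+E. \tag{1}$$
Let $\mathcal M_L$ be the span of the words of length at most $L$, with $\mathcal M_{-1}=0$. For a binary string $\tau$, let $X_\tau$ be the word obtained by writing $D$ for $1$ and $E$ for $0$. Put
$$U=\alpha E-\gamma D-1,\qquad V=\beta D-\delta E-1 .$$
A linear functional $\varphi$ on $\mathcal M_L$ is **invariant** if
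$$\varphi[UA]=\varphi[AV]=0\qquad\text{for all }A\in\mathcal M_{L-1}. \tag{2}$$
A functional on $\mathcal M$ is invariant if this holds for all $L$.

### 1.2 The theorems

**Theorem 1** ([2, Theorem 1]). *Consider the assertion*
$$\varphi[(D+E)^L]\ne0\quad\text{and}\quad \pi_L(\tau)=\frac{\varphi[X_\tau]}{\varphi[(D+E)^L]}\quad\text{for all }\tau\in\{0,1\}^L. \tag{3}$$

*(a) Non-singular case. Suppose $\alpha\beta\ne q^n\gamma\delta$ for all integers $n\ge0$. Then there is an invariant functional $\varphi_0$ on $\mathcal M$ that satisfies (3) for all $L\ge 1$.*

*(b) Singular case. Suppose $\alpha\beta=q^N\gamma\delta$ for an integer $N\ge0$. Then there are invariant functionals $\varphi_0$ on $\mathcal M_N$ and $\varphi_1$ on $\mathcal M$ such that $\varphi_0$ satisfies (3) for $1\le L\le N$ and $\varphi_1$ satisfies (3) for $L\ge N+1$. Moreover, $\pi_{N+1}$ is the product of Bernoulli measures with means $\alpha/(\alpha+\gamma q^{j-1})$, $1\le j\le N+1$.*

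For the second theorem, use the standard parametrization of the rates by $a,c\ge0$ and $b,d\in(-1,0]$:
$$\alpha=\frac{1-q}{(1+c)(1+d)},\quad \gamma=-cd\,\alpha,\quad \beta=\frac{1-q}{(1+a)(1+b)},\quad \delta=-ab\,\beta. \tag{4}$$
Write $(z)_k=\prod_{j=0}^{k-1}(1-zq^j)$ and $(z_1,\dots,z_r)_k=(z_1)_k\cdots(z_r)_k$. The Askey–Wilson polynomials [1] are
$$p_n(x;a,b,c,d)=a^{-n}\sum_{k=0}^n q^k\,\frac{(q^{-n},abcd\,q^{n-1})_k}{(q)_k}\,(abq^k,acq^k,adq^k)_{n-k}\prod_{j=0}^{k-1}(1-2aq^jx+a^2q^{2j}). \tag{5}$$
This expression is a polynomial in $x,a,b,c,d,q$, as the generating function [7, (14.1.13)] shows. That is how it is understood when $a=0$ or $q=0$.

For $t\in\mathbb C\setminus\{0\}$ put
$$F=t\big((1-q)D-1\big),\qquad G=t^{-1}\big((1-q)E-1\big),\qquad x_t=\tfrac12(F+G). \tag{6}$$
This is the element $x_t$ of [2].

**Theorem 2.** *For every $n\ge1$, every $t\ne0$ and every invariant functional $\varphi$ on $\mathcal M_n$,*
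$$\varphi\big[p_n(x_t;\,at,bt,c/t,d/t)\big]=0 .$$

Taking $\varphi=\varphi_0$, with $n\le N$ in the singular case, gives [2, Theorem 2].

### 1.3 Previous work

The matrix product ansatz is due to Derrida, Evans, Hakim and Pasquier [4]; see also Sandow [11]. Recursions in the system size go back to Liggett [9]. The obstruction in the singular case was noted by Essler and Rittenberg [6] and by Mallick and Sandow [10]. The product measure at $L=N+1$ appears in Enaud and Derrida [5]. Uchiyama, Sasamoto and Wadati [13] found the link with Askey–Wilson polynomials through explicit tridiagonal matrices, which do not cover the singular case.

We know of two earlier constructions of the ansatz that cover all parameters.

* **Corteel and Williams [3]** solve a generalized ansatz using staircase tableaux. They describe their verification of its relations as rather difficult. Their formula for the current implies Lemma 3 below. Laborde-Zubieta [8] later gave a combinatorial argument, which takes the existence of a solution as an input.

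* **Bryc and Świeca [2]** define $\varphi_0$ and $\varphi_1$ by two overlapping recursions and check by computation that the recursions agree. They initialize $\varphi_1$ separately, and prove that the denominators in (3) are nonzero by an induction on the signs of all monomials. Their proof of Theorem 2 for $\varphi_0$ uses $q$-Hermite moments, two connection-coefficient formulas and several $q$-hypergeometric recursions.

We are not aware of a later simplification of [2].

### 1.4 What is new

1. A dimension count (Lemma 1) replaces the recursive construction, the consistency check and the separate initialization. It does not distinguish singular from non-singular parameters. The singular case arises afterwards, when the stationary current vanishes.
2. The sign induction is not needed, since irreducibility already shows that the denominators are nonzero. Schmid and Yang [12] use irreducibility in a similar way for a two-species model.
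3. The exchange relation (10) replaces all the $q$-Hermite and connection-coefficient computations.
4. Theorem 2 also applies to $\varphi_1$. In [2, Appendix B] this is obtained only for $q=0$ and $t=1$.

We keep the classical telescoping argument of [4] and reproduce it in full. Apart from basic facts about finite Markov chains and the definition of $p_n$, the only result we quote is the $q$-Chu–Vandermonde sum, which is used only for Theorem 2.

## 2. Proof of Theorem 1

We first recall why the monomials $E^mD^n$ with $m+n\le L$ form a basis of $\mathcal M_L$. They span, by repeated substitution of $qED+D+E$ for $DE$. For independence, let $E$ act on $\mathbb C[y,z]$ as multiplication by $y$, and define the action of $D$ on monomials by
$$D z^n=z^{n+1},\qquad D(yf)=(qy+1)\,Df+yf .$$
The second rule is exactly (1), so $\mathcal M$ acts on $\mathbb C[y,z]$. The element $E^mD^n$ sends $1$ to $y^mz^n$, which proves independence. In particular,
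$$\dim\mathcal M_L=\dim \mathcal M_{L-1}+L+1\qquad(L\ge0).$$

**Lemma 1.** *For every $L\ge1$ there is a nonzero invariant functional on $\mathcal M_L$.*

*Proof.* We must show that $S=U\mathcal M_{L-1}+\mathcal M_{L-1}V$ is a proper subspace of $\mathcal M_L$. Choose subspaces $H$ and $K$ with
$$\mathcal M_{L-1}=\mathcal M_{L-2}\oplus H=U\mathcal M_{L-2}\oplus K .$$
Then $\dim H=L$. Since $U\mathcal M_{L-2}V\subseteq U\mathcal M_{L-1}$, we have
$$S=U\mathcal M_{L-1}+KV=U\mathcal M_{L-2}+UH+KV .$$
Therefore
$$\dim S\le\big(\dim U\mathcal M_{L-2}+\dim K\big)+\dim H=\dim\mathcal M_{L-1}+L=\dim\mathcal M_L-1. \qquad\square$$

**Lemma 2.** *For every $L\ge1$, the invariant functionals on $\mathcal M_L$ form a one-dimensional space. It is spanned by a functional $\psi_L$ with $\psi_L[X_\tau]=\pi_L(\tau)$ for all $\tau\in\{0,1\}^L$.*

*Proof.* Let $\varphi$ be invariant. Following [4], we check that the weights $\varphi[X_\tau]$ solve the balance equations.

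Fix $\tau\in\{0,1\}^L$. Let $\varepsilon_j=2\tau_j-1$, and let $g_j$ be the value of $\varphi$ on the word $X_\tau$ with its $j$-th letter deleted. By (2), the net flow into $\tau$ from the moves at the left boundary is $\varepsilon_1g_1$, and from the moves at the right boundary it is $-\varepsilon_Lg_L$.

If $\tau_j\tau_{j+1}=01$, the net flow into $\tau$ from the moves across the bond $(j,j+1)$ is
$$\varphi[\cdots(DE-qED)\cdots]=\varphi[\cdots(D+E)\cdots]=g_j+g_{j+1}.$$
It is $-(g_j+g_{j+1})$ if $\tau_j\tau_{j+1}=10$. It is $0$ if $\tau_j=\tau_{j+1}$, and then $g_j=g_{j+1}$. In every case it equals $\varepsilon_{j+1}g_{j+1}-\varepsilon_jg_j$. So the total net flow into $\tau$ is
$$\varepsilon_1g_1+\sum_{j=1}^{L-1}(\varepsilon_{j+1}g_{j+1}-\varepsilon_jg_j)-\varepsilon_Lg_L=0 .$$
Since $\sum_\tau X_\tau=(D+E)^L$, irreducibility gives
$$\varphi[X_\tau]=\varphi[(D+E)^L]\;\pi_L(\tau). \tag{7}$$

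Suppose $\varphi[(D+E)^L]=0$. By (7), $\varphi$ vanishes on all words of length $L$. For a word $X$ of length $k<L$, repeated use of (2) gives
$$\varphi[X]=\varphi[(\alpha E-\gamma D)^{L-k}X], \tag{8}$$
so $\varphi$ vanishes on shorter words too.

Thus the linear map $\varphi\mapsto\varphi[(D+E)^L]$ is injective on the space of invariant functionals. That space is nonzero by Lemma 1, so it is one-dimensional. Let $\psi_L$ be its element with $\psi_L[(D+E)^L]=1$, and apply (7). $\square$

Define $\psi_0$ on $\mathcal M_0=\mathbb C$ by $\psi_0[1]=1$. For $L\ge1$, the restriction of $\psi_L$ to $\mathcal M_{L-1}$ is invariant. Hence there is a scalar $J_L$ with
$$\psi_L|_{\mathcal M_{L-1}}=J_L\,\psi_{L-1}. \tag{9}$$
Evaluating at $(D+E)^{L-1}$ and using (2) gives
$$J_L=\alpha\,\pi_L(\tau_1=0)-\gamma\,\pi_L(\tau_1=1).$$
So $J_L$ is the stationary current.

**Lemma 3.** *$J_L$ is a positive multiple of $\alpha\beta-q^{L-1}\gamma\delta$.*

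*Proof.* Follow a single particle through the empty system. Let $u_0$ be the $\pi_L$-probability of the empty configuration, and let $u_j$ be that of the configuration whose only particle is at $j$. Telescoping gives
$$(\alpha\beta-q^{L-1}\gamma\delta)\,u_0=\beta\,\{\alpha u_0-\gamma u_1\}+\beta\gamma\sum_{j=1}^{L-1}q^{j-1}\{u_j-qu_{j+1}\}+\gamma q^{L-1}\{\beta u_L-\delta u_0\}.$$
By (1) and (2), each expression in braces is the value of $\psi_L$ on one word of length $L-1$, or on a sum of two such words. Since $\psi_{L-1}$ is positive on these words, (9) shows that each expression is a positive multiple of $J_L$. The coefficients in front are nonnegative, the first one is $\beta>0$, and $u_0>0$. $\square$

**Proof of Theorem 1.** By Lemma 2, any nonzero multiple of $\psi_L$ satisfies (3). It remains to glue such multiples together.

(a) By Lemma 3, no $J_L$ vanishes. Define
$$\varphi_0|_{\mathcal M_L}=\frac{\psi_L}{J_1J_2\cdots J_L}\qquad(L\ge0),$$
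where empty products equal $1$. These definitions are compatible by (9).

(b) By Lemma 3, $J_L=0$ exactly when $L=N+1$. Define $\varphi_0$ as above for $L\le N$, and put
$$\varphi_1|_{\mathcal M_L}=\frac{\psi_L}{J_{N+2}J_{N+3}\cdots J_L}\qquad(L\ge N+1).$$
Again the definitions are compatible by (9).

Finally, on $\{0,1\}^{N+1}$ consider the product weight $w(\tau)=\prod_{j:\,\tau_j=0}(\gamma q^{j-1}/\alpha)$. For binary strings $\sigma,\rho$ of the appropriate lengths,
$$\alpha\, w(0\sigma)=\gamma\, w(1\sigma),\qquad w(\sigma10\rho)=q\,w(\sigma01\rho),\qquad \beta\, w(\sigma1)=\delta\, w(\sigma0).$$
The last equality uses $\alpha\beta=q^N\gamma\delta$. These are the detailed balance equations, so $\pi_{N+1}$ is proportional to $w$. This is the stated product measure. $\square$

**Remark.** By Lemma 2 and (9), the functionals are determined by invariance and the normalizations $\varphi_0[1]=1$ and $\varphi_1[(D+E)^{N+1}]=1$. So they coincide with those of [2]. The signs found in [2, Proposition 3] also follow. In the singular case, Lemma 3 gives $J_L<0$ for $1\le L\le N$ and $J_L>0$ for $L\ge N+2$. Hence $(-1)^L\varphi_0[(D+E)^L]>0$ for $L\le N$, and $\varphi_1[(D+E)^L]>0$ for $L\ge N+1$.

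## 3. Proof of Theorem 2

We evaluate the functional directly on the products that appear in (5). The guiding idea is classical [1]: multiplying the Askey–Wilson weight by $1-2ax+a^2$ replaces $a$ by $aq$. The next lemma carries out this shift inside the algebra.

**Lemma 4.** *Let $a,b,c,d$ be arbitrary complex numbers, and let $F,G\in\mathcal M_1$ satisfy $FG-qGF=1-q$. Let $\varphi$ be a linear functional on $\mathcal M_n$ such that, for all $A\in\mathcal M_{n-1}$,*
$$\text{(i)}\ \ \varphi[(G+cdF-c-d)A]=0,\qquad \text{(ii)}\ \ \varphi[A(F+abG-a-b)]=0 .$$
*Put $\Phi_k=\prod_{j=0}^{k-1}\big(1-aq^j(F+G)+a^2q^{2j}\big)$. Then*
$$(abcd)_k\,\varphi[\Phi_k]=(ab,ac,ad)_k\,\varphi[1]\qquad(0\le k\le n).$$

*Proof.* Put $a_k=aq^k$, $P_k=F-a_k$ and $Q_k=1-a_kG$. Then
$$\Phi_{k+1}=(Q_k-a_kP_k)\,\Phi_k,\qquad F+abG-a-b=P_0-bQ_0 .$$
Expanding gives
$$P_{k+1}Q_k-Q_{k+1}P_k=a_k(1-q-FG+qGF)=0.$$
This yields the exchange relation
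$$(P_{k+1}-bQ_{k+1})(Q_k-a_kP_k)=(Q_{k+1}-a_kP_{k+1})(P_k-bQ_k), \tag{10}$$
because its two sides differ by $(1-a_kb)(P_{k+1}Q_k-Q_{k+1}P_k)$. By induction on $k$, (10) shows that
$$(P_k-bQ_k)\,\Phi_k\in\mathcal M_k\,(P_0-bQ_0).$$

Fix $k<n$ and let $r=\varphi[Q_k\Phi_k]$. The last display and (ii) give $\varphi[P_k\Phi_k]=br$. Hence
$$\varphi[\Phi_{k+1}]=(1-a_kb)\,r .$$
Next, apply (i) with $A=\Phi_k$, using the identity
$$a_k(G+cdF-c-d)=(1-a_kc)(1-a_kd)-Q_k+a_kcd\,P_k .$$
The result is
$$(1-a_kbcd)\,r=(1-a_kc)(1-a_kd)\,\varphi[\Phi_k].$$
Eliminating $r$, we obtain
$$(1-abcd\,q^k)\,\varphi[\Phi_{k+1}]=(1-abq^k)(1-acq^k)(1-adq^k)\,\varphi[\Phi_k].$$
The lemma follows by induction on $k$. $\square$

We finish as in the classical proof of orthogonality, with the $q$-Chu–Vandermonde sum [14, (1.5.3)]. For $0<q<1$ and complex $B,C$ with $(C)_n\neq0$, it states that
$$\sum_{k=0}^n\frac{(q^{-n},B)_k}{(q,C)_k}\,q^k=\frac{1}{(C)_n}\prod_{j=0}^{n-1}(B-Cq^j). \tag{11}$$
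In particular, the sum vanishes when $n\ge1$ and $B=Cq^{n-1}$.

**Proof of Theorem 2.** By Lemma 2 we may take $\varphi=\psi_n$. Let $F,G$ be as in (6), and put $(a',b',c',d')=(at,bt,c/t,d/t)$. Note that $a'b'c'd'=abcd$. Relation (1) becomes $FG-qGF=1-q$, and (4) gives
$$U=\frac{\alpha t}{1-q}\,(G+c'd'F-c'-d'),\qquad V=\frac{\beta}{(1-q)t}\,(F+a'b'G-a'-b').$$
So Lemma 4 applies to $\psi_n$ with the parameters $a',b',c',d'$.

Assume first that $q>0$, $a>0$ and $(abcd)_n\ne0$. By (5), Lemma 4 and (11),
$$\psi_n\big[p_n(x_t;a',b',c',d')\big]=\psi_n[1]\,\frac{(a'b',a'c',a'd')_n}{(a')^{n}}\sum_{k=0}^n\frac{(q^{-n},abcd\,q^{n-1})_k}{(q,abcd)_k}\,q^k=0 .$$

The parameters just treated are dense in the set of all admissible $(a,b,c,d,q)$. It remains to check that, for fixed $t$, the left side is continuous on that set.

The distribution $\pi_n$ is continuous in the rates, because it is the unique probability vector solving the balance equations. By (8), the value of $\psi_n$ on each word of length at most $n$ is then continuous. Finally, $p_n(x_t;a',b',c',d')$ is a linear combination of such words whose coefficients are polynomials in $a,b,c,d,q$. So the identity holds for all admissible parameters. $\square$
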